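\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\title{Critical threshold levels for Kendall's tau in elliptical models\\ under the Frobenius and the spectral norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
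We estimate a sparse correlation matrix of an elliptical distribution by hard thresholding of Kendall's tau at level $\alpha(\frac{\log p}{n})^{1/2}$. For every $\alpha>0$ and every radial distribution we determine the maximal risk over weak $\ell_q$-classes up to a factor $p^{o(1)}$, in the whole range $\log p=o(n)$, and we find the critical constant above which the minimax rate is attained. For Gaussian observations the estimator is rate optimal over all classes if and only if $\alpha\ge 2\sqrt2/3$ under the Frobenius norm, and if and only if $\alpha>2\sqrt2/3$ under the spectral norm. For the full elliptical family the same holds with $\sqrt{8/3}$. This settles the questions on critical constants left open by Jurczak (2014). We also find the critical constants of each individual class. Here the spectral constant can be strictly smaller than the Frobenius constant. Its derivation rests on the trace method and on a local expansion for the joint law of Kendall's tau statistics that keeps track of sign symmetries.
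\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be i.i.d.\ observations from an elliptical distribution on $\R^p$ whose correlation matrix $\rho$ has sparse rows. Kendall's tau satisfies $\rho_{ij}=\sin(\frac\pi2\tau_{ij})$ however heavy the tails are \cite{HL}. This suggests estimating $\rho$ from the sample version $\hat\tau$ by
\begin{equation}\label{est}
\hat\rho_{ij}=\sin\Big(\frac\pi2\hat\tau_{ij}\Big)\,\ind\Big(|\hat\tau_{ij}|>\alpha\sqrt{\tfrac{\log p}{n}}\Big)\quad(i\ne j),\qquad \hat\rho_{ii}=1 .
\end{equation}
A large constant $\alpha$ gives the minimax rate but discards much of the dependence in the data. Jurczak \cite{J} asked how small $\alpha$ may be. His main theorem concerns Gaussian observations, $p$ polynomial in $n$, and the Frobenius norm. It states that \eqref{est} is rate optimal over all weak $\ell_q$-classes if $\alpha>2\sqrt2/3$, and is not if $\alpha<2\sqrt2/3$. He left open the critical constant for the spectral norm, the critical constants for elliptical distributions, and the behaviour at the critical value.

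We answer these three questions, assuming about the dimension only that $p\to\infty$ and $\log p=o(n)$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llcc}
\hline
Model & Norm & Critical constant in \cite{J} & Rate optimal if and only if\\
\hline
Gaussian & Frobenius & $2\sqrt2/3$, endpoint open & $\alpha\ge2\sqrt2/3$\\
Gaussian & spectral & in $[2\sqrt2/3,\,4/3]$ & $\alpha>2\sqrt2/3$\\
elliptical & Frobenius & in $[2\sqrt2/3,\,2]$ & $\alpha\ge\sqrt{8/3}$\\
elliptical & spectral & in $[2\sqrt2/3,\,2\sqrt2]$ & $\alpha>\sqrt{8/3}$\\
\hline
\end{tabular}
\end{center}

These constants belong to the least favourable class. The finer problem is to find the critical constant for a given class and a given radial distribution, and we solve it as well. Let $c$ be the radius of the class, $s=c(n/\log p)^{q/2}$ its effective sparsity, and $\sigma^2$ the asymptotic variance of $\sqrt n\,\hat\tau_{ij}$ when $\rho_{ij}=0$. If $s=p^{\beta_F+o(1)}$ and $s^2/(1+c)=p^{\beta_S+o(1)}$ with $\beta_F,\beta_S<1$, then the critical constants under the Frobenius and the spectral norm are
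\[
\alpha_F=\sigma\sqrt{2(1-\beta_F)},\qquad \alpha_S=\sigma\sqrt{2(1-\beta_S)} .
\]
If $q>0$ and $p$ is polynomial in $n$, then $\alpha_S<\alpha_F$. Between these two values a row of $\hat\rho$ contains far more than $s$ spurious entries, but their signs cancel well enough to preserve the spectral rate. The usual bound of the spectral norm by the $\ell_1$ operator norm cannot detect this.

\subsection{Relation to other literature}

The model, the estimator and the notion of a critical constant are those of \cite{J}, which is the closest earlier work. Thresholding of covariance matrices goes back to Bickel and Levina \cite{BL} and El Karoui \cite{EK}. The minimax rates are due to Cai and Zhou \cite{CZ}, and Xue and Zou \cite{XZ} attained them with a rank-based estimator and a large constant. Our minimax lower bound adapts the prior of \cite{CZ} so that it covers a wider range of parameters. Cai and Liu \cite{CL} threshold sample covariances at $2\sqrt{\log p}$ standard deviations. They obtain the spectral rate in probability and show that the factor $2$ is optimal for support recovery. In these units the constant $4/3$ of \cite{J} is also $2$, whereas our uniform critical constant is $\sqrt2$. The value $\alpha_F$ corresponds to the classical threshold $\sqrt{2\log(p/s)}$ for sparse normal means \cite{DJ}.

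Spectral bounds for Kendall's tau without thresholding are given in \cite{HanLiu,MZ,WZ}. Norms of thresholded sample covariance matrices and of related kernel matrices are studied in \cite{DM,FM,KNH}, for noise with independent entries. Here the coordinates are dependent, the statistic is a U-statistic, and only a polynomially small fraction of the entries survives.

Our main external tool is a cumulant bound of F\'eray, M\'eliot and Nikeghbali \cite{FMN}. Deriving moderate deviations from cumulant bounds is a standard method, see \cite{DE}. The asymptotic variance of Kendall's tau under elliptical laws was studied by Dengler \cite{De}, and we claim no novelty for Lemma \ref{lem:sigma}.

\subsection{Structure of the article}

Section 2 fixes the model. Section 3 states the minimax rates and the risk of \eqref{est} for arbitrary $\alpha$. Section 4 contains the critical constants. Section 5 develops the estimates for Kendall's tau, and Section 6 discusses what remains open. The results of Sections 3 and 4 are proved in Section 7.

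\section{Preliminaries and model specification}

\subsection{Notation}

We write $\|\cdot\|_F$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the Frobenius norm, the spectral norm and the $\ell_1$ operator norm. A symmetric $p\times p$ matrix satisfies $p^{-1/2}\|A\|_F\le\|A\|_2\le\|A\|_1$. The Euclidean norm is $|\cdot|$. A \emph{pair} $e=ij$ is a two-element subset of $\{1,\dots,p\}$. Throughout,
\[
L=\log p,\qquad \lambda=\sqrt{L/n}.
\]
The pair $ij$ is \emph{retained} if $|\hat\tau_{ij}|>\alpha\lambda$.

\subsection{Sparsity condition}

Fix $q\in[0,1)$ and let $c=c_{n,p}>0$, with $c$ an integer if $q=0$. The weak $\ell_q$-class $\G=\G_q(c)$ consists of all correlation matrices, possibly singular, with
\[
\#\{j\ne i:|\rho_{ij}|\ge t\}\le ct^{-q}\qquad\text{for all } i \text{ and all } t>0 .
\]
Put
\[
s=c\lambda^{-q},\qquad b=\lfloor c\rfloor+1 .
\]
Thus $s$ bounds the number of entries above the noise level in a row, and $b$ is the largest possible number of identical coordinates. Integration in $t$ gives, for $\rho\in\G$,
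\begin{equation}\label{rows}
\sum_{j\ne i}\min(|\rho_{ij}|,\lambda)\le\frac{s\lambda}{1-q},\qquad \sum_{j\ne i}|\rho_{ij}|\le\frac{c}{1-q}.
\end{equation}

\subsection{Elliptical distributions}

Kendall's tau is invariant under increasing maps of the coordinates, so we ignore location and scale. An observation then has the law of $AZ$, where $A\in\R^{p\times r}$, $AA^T=\rho$, and $Z$ is spherically symmetric in $\R^r$ with $\P(Z=0)=0$. For a set $V$ of $v\le r$ indices, the coordinates in $V$ have the law of $\rho_V^{1/2}(Z_1,\dots,Z_v)^T$, where $\rho_V$ is the principal submatrix. Define
\[
H(x,y)=\P(|Z_1|\le x,\ |Z_2|\le y),\qquad \sigma^2=4\,\E H(|Z_1|,|Z_2|)^2 .
\]

\begin{lemma}\label{lem:sigma}
As $r\to\infty$ we have $\frac49-o(1)\le\sigma^2\le\frac43$, uniformly in $Z$. If $Z$ is Gaussian, then $\sigma^2=\frac49$. There are Gaussian scale mixtures with $\sigma^2$ arbitrarily close to $\frac43$.
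\end{lemma}

\begin{proof}
Take three independent copies of $Z$, and let $A_i$ be the event that the first copy has the largest modulus in coordinate $i$. Then $\sigma^2/4=\P(A_1\cap A_2)\le\P(A_1)=1/3$. For a Gaussian scale mixture, $A_1$ and $A_2$ are independent and equally likely given the three scales. Hence $\P(A_1\cap A_2)\ge1/9$, with equality for a constant scale. In general, the first two coordinates of $\sqrt r Z/|Z|$ are independent of $|Z|$ and converge in total variation to a standard normal pair. This gives the lower bound. For the scale $e^{tW}$ with $W$ standard normal, $\P(A_1\cap A_2)\to1/3$ as $t\to\infty$.
\end{proof}

\subsection{Kendall's tau}

Let
\[
\hat\tau_{ij}=\binom n2^{-1}\sum_{k<l}\sign(X_{ki}-X_{li})\sign(X_{kj}-X_{lj}),\qquad T_{ij}=\sqrt n\,(\hat\tau_{ij}-\tau_{ij}),
\]
where $\tau_{ij}=\E\hat\tau_{ij}=\frac2\pi\arcsin\rho_{ij}$ by \cite{HL}. In particular $|\tau_{ij}|\le|\rho_{ij}|$. The matrix $\hat\tau$ is positive semidefinite with trace $p$. Hoeffding's inequality for U-statistics \cite{H} implies
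\begin{equation}\label{hoeff}
\P(|\hat\tau_{ij}-\tau_{ij}|>t)\le2e^{-nt^2/6}.
\end{equation}
The signs of the coordinates of $Z$ are i.i.d.\ and independent of the moduli. So for $\rho_{ij}=0$ the first Hoeffding projection of the kernel is $\sign(xy)H(|x|,|y|)$, and
\begin{equation}\label{var}
\sigma_n^2:=\Var T_{ij}=\sigma^2+O(1/n)\qquad(\rho_{ij}=0).
\end{equation}

\subsection{Further model specification}

Limits are taken as $n\to\infty$, and $p$, $c$ and $Z$ may depend on $n$. For constants $s_0,\eta>0$ we consider the following assumptions.
\begin{itemize}
\item[$(B_1)$] $p\to\infty$ and $\log p=o(n)$.
\item[$(B_2)$] $s_0\le s\le p^{1-\eta}$.
\item[$(B_3)$] $s^2/b\le p^{1-\eta}$.
\end{itemize}
Assumptions $(B_1)$ and $(B_2)$ are always in force. Assumption $(B_3)$ is needed only to identify the spectral minimax rate. All three follow from the assumptions of \cite{J}, which require $s_0\le s\le M\sqrt n L^{-3/2}$ and $p>n^{\eta_l}$ with $\eta_l>1$.

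By \eqref{rows}, every $\rho\in\G$ has rank at least $p/\|\rho\|_1\to\infty$. So $r\to\infty$ uniformly, and we may assume $\frac25\le\sigma^2\le\frac43$.

Unless it is called fixed, $\alpha$ may vary with $n$ in a compact subset of $(0,\infty)$. Inequalities are asserted for large $n$. Constants $C$ and Landau symbols may depend on this compact set, on $q,s_0,\eta$, and on parameters declared fixed. They never depend on $Z$ or $\rho$.

For $Z$ spherical in $\R^p$ we define the maximal risks
\[
R_F(Z)=\sup_{\rho\in\G}\frac1p\E\|\hat\rho-\rho\|_F^2,\qquad R_m(Z)=\sup_{\rho\in\G}\E\|\hat\rho-\rho\|_m^2\quad(m=1,2),
\]
where the observations have the law of $\rho^{1/2}Z$.

\section{Minimax rates and the risk of the threshold estimator}

We first show that the rates of \cite{CZ,J} persist under our weaker assumptions.

\begin{theorem}[Minimax lower bound]\label{thm:minimax}
For Gaussian observations,
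\[
\inf_{\tilde\rho}\sup_{\rho\in\G}\frac1p\E\|\tilde\rho-\rho\|_F^2\ge\frac{s\lambda^2}{C},
\quad\text{and under $(B_3)$,}\quad
\inf_{\tilde\rho}\sup_{\rho\in\G}\E\|\tilde\rho-\rho\|_2^2\ge\frac{s^2\lambda^2}{C},
\]
where the infima are over all estimators.
\end{theorem}

The next theorem is the core of the article.

\begin{theorem}[Risk for an arbitrary threshold constant]\label{thm:risk}
Fix $\eps>0$ and put $d=p^{1-\alpha^2/(2\sigma^2)}$.

(i) For every elliptical distribution with $\rho\in\G$,
\begin{align}
p^{-1}\E\|\hat\rho-\rho\|_F^2&\le C\lambda^2\big(s+p^{\eps}d\big),\label{upF}\\
\E\|\hat\rho-\rho\|_1^2&\le C\lambda^2\big(s^2+p^{\eps}d^2\big),\label{up1}\\
\E\|\hat\rho-\rho\|_2^2&\le C\lambda^2\big(s^2+p^{\eps}(bd+d^2/n)\big).\label{up2}
\end{align}

(ii) For every spherical $Z$ in $\R^p$, the risks $R_F(Z)$, $R_1(Z)$ and $R_2(Z)$ are bounded below by the respective right-hand sides, with $C^{-1}$ and $p^{-\eps}$ in place of $C$ and $p^{\eps}$.
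\end{theorem}

Up to a factor $p^{o(1)}$, the quantity $d$ is the expected number of spurious entries in a row. Taking $\alpha$ large, we see that the minimax rates in the Gaussian and in the elliptical model are
\[
s\lambda^2=c\Big(\frac{\log p}n\Big)^{1-q/2}\qquad\text{and, under $(B_3)$,}\qquad s^2\lambda^2=c^2\Big(\frac{\log p}n\Big)^{1-q}.
\]
We call $\hat\rho$ \emph{rate optimal} under the Frobenius or the spectral norm if its maximal risk is $O(s\lambda^2)$ or $O(s^2\lambda^2)$, respectively.

\section{Critical threshold levels for minimax estimation}

In the first theorem, $q$ and the sequence $p$ are arbitrary but given. ``All classes'' means all sequences of radii that satisfy $(B_2)$, and also $(B_3)$ in the spectral case, for some $s_0,\eta>0$.

\begin{theorem}[Critical constants over all classes]\label{thm:all}
Let $\alpha$ be fixed. Put $\alpha^*=2\sqrt2/3$ if the risk is maximized over Gaussian distributions, and $\alpha^*=\sqrt{8/3}$ if it is maximized over all elliptical distributions. Then $\hat\rho$ is rate optimal over all classes
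\begin{itemize}
\item[(i)] under the Frobenius norm if and only if $\alpha\ge\alpha^*$,
\item[(ii)] under the spectral norm if and only if $\alpha>\alpha^*$.
\end{itemize}
\end{theorem}

\begin{theorem}[Critical constants of a given class]\label{thm:one}
Let $\alpha$ be fixed, and let $Z$ be spherical in $\R^p$ with $\sigma\to\sigma_0$.
\begin{itemize}
\item[(i)] Suppose that $\log s/\log p\to\beta_F$, and put $\alpha_F=\sigma_0\sqrt{2(1-\beta_F)}$. Then $R_F(Z)/(s\lambda^2)$ is bounded if $\alpha>\alpha_F$, and exceeds a positive power of $p$ if $\alpha<\alpha_F$.
\item[(ii)] Suppose that $\log(s^2/b)/\log p\to\beta_S<1$, and put $\alpha_S=\sigma_0\sqrt{2(1-\beta_S)}$. Then $R_2(Z)/(s^2\lambda^2)$ is bounded if $\alpha>\alpha_S$, and exceeds a positive power of $p$ if $\alpha<\alpha_S$.
\end{itemize}
\end{theorem}

For example, Gaussian observations with $p=n^2$, $q=\frac12$ and $c=1$ have $\alpha_S=\sqrt6/3$ and $\alpha_F=\sqrt7/3$. By Theorem \ref{thm:risk}, the $\ell_1$ risk loses the order $s^2\lambda^2$ as soon as $\alpha<\alpha_F$.

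The endpoints in Theorem \ref{thm:all} come from the following result.

\begin{proposition}\label{pro:end}
(i) For every elliptical distribution with $\rho\in\G$,
\[
p^{-1}\E\|\hat\rho-\rho\|_F^2\le C\lambda^2\big(s+p^{1-\alpha^2/(2\bar\sigma^2)}\big)
\]
in each of the following cases: (a) $\bar\sigma^2=\frac43$; (b) the distribution is Gaussian and $\bar\sigma^2=\frac49$; (c) $\log p=O(\sqrt n)$ and $\bar\sigma=\sigma$.

(ii) Let $Z$ be spherical in $\R^p$. If $\alpha/\sigma\to\sqrt2$ and $\log b=o(\log p)$, then $R_2(Z)/(b^2\lambda^2)\to\infty$.
\end{proposition}

\section{On Kendall's tau for elliptical distributions with weak correlation}

\subsection{Cumulants}

A dependency graph for a family of random variables is a graph on the index set such that any two disjoint sets of indices with no edge between them carry independent subfamilies. We use the following bound from \cite[Chapter 9]{FMN}. If $N$ random variables bounded by $A$ have a dependency graph with all degrees smaller than $D$, then the $m$-th cumulant of their sum has modulus at most $2^{m-1}m^{m-2}ND^{m-1}A^m$.

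\begin{lemma}\label{lem:mgf}
Let $U$ be a U-statistic of order two with kernel bounded by $A$, and let $T=\sqrt n(U-\E U)$ have cumulants $\kappa_m$. For complex $z$ with $A|z|\le\sqrt n/(16e)$ and for $J\ge2$,
\[
\E e^{zT}=\exp\Big(\sum_{m\ge2}\frac{\kappa_mz^m}{m!}\Big),\qquad \Big|\sum_{m>J}\frac{\kappa_mz^m}{m!}\Big|\le2n\Big(\frac{8eA|z|}{\sqrt n}\Big)^{J+1}.
\]
In particular, for bounded $A$ and bounded real $u$,
\begin{equation}\label{mgf}
\log\E e^{u\sqrt L\,T}=L\big(\tfrac12u^2\Var T+O(\lambda)\big).
\end{equation}
\end{lemma}

\begin{proof}
Join two summands of $U$ if they share an observation. With $N=\binom n2$ and $D=2(n-1)$ we get $|\kappa_m|\le m^{m-2}(8/n)^{m-1}n^{m/2}A^m\le m!\,n(8eA/\sqrt n)^m$. So the series converges as stated, and the identity extends from a neighbourhood of $0$ by analyticity.
\end{proof}

Expectations depend smoothly on the correlations, uniformly in the radial distribution.

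\begin{lemma}\label{lem:smooth}
Fix $v,l,J$. Let $g$ be a measurable function of $l$ independent copies of $\rho_V^{1/2}(Z_1,\dots,Z_v)^T$, with $|g|\le1$. On the set $\|\rho_V-\Id\|_2\le\frac12$, the expectation $\E g$ is a $C^J$ function of the off-diagonal entries of $\rho_V$, with derivatives bounded by $C$.
\end{lemma}

\begin{proof}
Condition on the $l$ radii. Then $g$ is a bounded function of independent copies of $\sqrt r|Z|^{-1}\rho_V^{1/2}(Z_1,\dots,Z_v)^T$. This vector has the density
\[
C_{r,v}(\det\rho_V)^{-1/2}\big(1-y^T\rho_V^{-1}y/r\big)_+^{(r-v-2)/2},\qquad C_{r,v}\to(2\pi)^{-v/2}.
\]
Once $(r-v-2)/2-J\ge r/4$, its derivatives in $\rho_V$ of order at most $J$ are continuous and bounded by $C(1+|y|^2)^Je^{-|y|^2/6}$. Differentiate under the integral.
\end{proof}

For a multiset $B$ of pairs, let $|B|$ be its size and $\kappa_B$ the joint cumulant of $(T_e)_{e\in B}$. Let $\partial B$ be the set of indices that lie in an odd number of members of $B$. Put $\rho^B=\prod_{e\in B}\rho_e$.

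\begin{lemma}\label{lem:parity}
Fix $v$, $J$ and $m\ge2$. Let $V$ be a set of at most $v$ indices with $|\rho_e|\le\zeta\le1/(2v)$ for all pairs $e\subset V$. For every multiset $B$ of $m$ pairs in $V$,
\[
\kappa_B=n^{1-m/2}\Big(\sum_{M}a_{B,M}\,\rho^M+O(\zeta^J)\Big),\qquad |a_{B,M}|\le C,
\]
where $M$ runs over the multisets of pairs in $V$ with $|M|<J$ and $\partial M=\partial B$. Moreover,
\begin{equation}\label{cov}
\Cov(T_e,T_{e'})=\sigma_n^2\ind(e=e')+O(\zeta).
\end{equation}
\end{lemma}

\begin{proof}
By multilinearity, $\kappa_B$ is $n^{m/2}\binom n2^{-m}$ times a sum of joint cumulants of products of signs, indexed by $m$ pairs of observations. A term vanishes unless these pairs form a connected graph, which leaves $O(n^{m+1})$ terms. Each term is a fixed polynomial in expectations covered by Lemma \ref{lem:smooth}. Hence $n^{m/2-1}\kappa_B$ has bounded derivatives up to order $J$ in $(\rho_e)_{e\subset V}$, and we apply Taylor's formula at $0$.

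Changing the sign of coordinate $i$ multiplies $T_e$ and $\rho_e$ by $-1$ for all $e\ni i$. Therefore the coefficient of $\rho^M$ vanishes unless $\partial M=\partial B$. For \eqref{cov} take $J=1$, and note that $\partial\{e,e'\}\neq\emptyset$ if $e\ne e'$.
\end{proof}

\subsection{Tails}

From now on $\gamma$ is a fixed number with $0<\gamma<\min(\alpha/4,\eta,1)$, and
\begin{equation}\label{delta}
\delta=p^{-(\alpha-2\gamma)^2/(2\sigma^2)},\qquad\text{so that}\qquad p\delta\le p^{5\alpha\gamma}d,\quad \delta\le p^{-\alpha^2/11}.
\end{equation}
A pair $e$ is \emph{weak} if $|\rho_e|\le\gamma\lambda$.

\begin{proposition}\label{pro:tail}
(i) If $\rho_{ij}=0$, then $ij$ is retained with probability $p^{-\alpha^2/(2\sigma^2)+o(1)}$.

(ii) Fix $k$. If all pairs among the distinct indices $i,j_1,\dots,j_k$ are weak, then $ij_1,\dots,ij_k$ are all retained with probability at most $\delta^k$.
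\end{proposition}

\begin{proof}
(i) We may pass to a subsequence along which $\alpha$ and $\sigma$ converge. By the G\"artner--Ellis theorem, if $L^{-1}\log\E e^{u\sqrt LT}\to\sigma_0^2u^2/2$ for all real $u$, then $L^{-1}\log\P(|T|>x\sqrt L)\to-x^2/(2\sigma_0^2)$ for $x>0$. Now use \eqref{var} and \eqref{mgf}.

(ii) On the event in question, one of the $2^k$ sums $T=\sum_l\pm T_{ij_l}$ exceeds $k(\alpha-\gamma)\sqrt L$. By \eqref{cov}, $\Var T=k\sigma^2+o(1)$. Markov's inequality and \eqref{mgf} with $u=(\alpha-\gamma)/\sigma^2$ bound the probability by $p^{-k(\alpha-\gamma)^2/(2\sigma^2)+o(1)}\le\delta^k$.
\end{proof}

At the critical value we cannot afford the factor $p^{o(1)}$.

\begin{proposition}\label{pro:noloss}
If $|\rho_{ij}|\le\lambda/L$, then $ij$ is retained with probability at most $Cp^{-\alpha^2/(2\bar\sigma^2)}$ in each of the cases (a)--(c) of Proposition \ref{pro:end}.
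\end{proposition}

\begin{proof}
Write $(U_k,Y_k)=(X_{ki},X_{kj})$ and drop the indices $i,j$. By symmetry it suffices to bound the upper tail.

(a) If $|Y_l|<|Y_k|$, then $\sign(Y_k-Y_l)=\sign Y_k$. Hence
\[
\hat\tau=\binom n2^{-1}\sum_kA_k\sign Y_k,\qquad A_k=\sum_{l:|Y_l|<|Y_k|}\sign(U_k-U_l).
\]
Here $|A_k|\le n-1$ and $\sum_kA_k^2\le\sum_{l<n}l^2\le\binom n2^2\frac4{3(n-1)}$. Given all $(U_k,|Y_k|)$, the $A_k$ are constants and the signs are independent, with means $\mu_k=\E(\sign Y_k\mid U_k,|Y_k|)$. The $\mu_k$ are i.i.d. Further, $\E|\mu_1|$ is the total variation distance between the laws of $(U_1,Y_1)$ and $(U_1,-Y_1)$, which is at most $C|\rho|$ by Lemma \ref{lem:smooth}. For $0<t\le n/2$, Hoeffding's lemma applied conditionally gives
\[
\E e^{t\hat\tau}\le e^{2t^2/(3(n-1))}\big(\E e^{2t|\mu_1|/n}\big)^n\le\exp\Big(\frac{2t^2}{3(n-1)}+Ct|\rho|\Big).
\]
Take $t=\frac34\alpha n\lambda$. Then $t|\rho|\le\alpha$, and $\P(\hat\tau>\alpha\lambda)\le Cp^{-3\alpha^2/8}$.

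(b) Let $\P_0$ be the law with $\rho=0$. Under $\P_0$, $\hat\tau$ is an affine function of the number of inversions of a random permutation \cite[Proposition 5.1]{J}. This number is a sum of independent uniform variables on $\{0,\dots,l-1\}$, $l\le n$. After centring, these have the moment generating functions
\[
\frac{\sinh(lt/2)}{l\sinh(t/2)}\le e^{(l^2-1)t^2/24},
\]
where the inequality holds because $\log(\sinh x/x)-x^2/6$ decreases on $(0,\infty)$. So $\hat\tau$ is sub-Gaussian with its own variance $\frac{2(2n+5)}{9n(n-1)}$ as parameter, and $\P_0(\hat\tau>\alpha\lambda)\le Cp^{-9\alpha^2/8}$. The likelihood ratio $\Lambda$ of the sample satisfies
\[
\E_0\Lambda^L=(1-\rho^2)^{-n(L-1)/2}\big(1-(L-1)^2\rho^2\big)^{-n/2}\le e^{CL}.
\]
By H\"older's inequality, $\P(\hat\tau>\alpha\lambda)\le e^C\,\P_0(\hat\tau>\alpha\lambda)^{1-1/L}\le Cp^{-9\alpha^2/8}$.

(c) Lemma \ref{lem:parity} gives $\kappa_2=\sigma^2+O(|\rho|+1/n)$ and $\kappa_3=O(|\rho|/\sqrt n)$. Take $z=\alpha\sqrt L/\sigma^2$, so that $z\sqrt n|\tau|\le C$ and $z^4/n\le C$. Lemma \ref{lem:mgf} with $J=3$ yields $\log\E e^{z\sqrt n\hat\tau}=\sigma^2z^2/2+O(1)$. Apply Markov's inequality.
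\end{proof}

\subsection{A local expansion}

In this subsection we assume $n\ge p^{3\gamma}$. Since $T_e$ is discrete, we smooth it slightly. Let $G_e$ be independent standard normal variables, independent of the sample, and put
\[
\tilde T_e=T_e+wG_e,\qquad w=\max(L/\sqrt n,\,1/p).
\]
Let $\phi$ be the centred normal density with variance $\tilde\sigma^2=\sigma_n^2+w^2=\sigma^2+o(1)$.

Let $\cE$ be a set of pairs in $V$. A \emph{diagram} is a possibly empty list $\omega=((B_1,M_1),\dots,(B_l,M_l))$. Each $B_h$ is a multiset of at least two members of $\cE$, each $M_h$ is a multiset of pairs in $V$, and $\partial M_h=\partial B_h$. The diagram has \emph{order at most $J$} if $l$, all $|B_h|$ and all $|M_h|$ are at most $J$. Let $\nu_e(\omega)$ be the total multiplicity of $e$ in $B_1,\dots,B_l$, and put
\[
\wt(\omega)=\prod_hn^{1-|B_h|/2}\,|\rho^{M_h}|\le1 .
\]

\begin{proposition}\label{pro:local}
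Fix $v$ and $K$. There is a fixed $J$ with the following property. If $|V|\le v$ and $|\rho_e|\le p^{-\gamma}$ for all pairs $e\subset V$, then the density of $(\tilde T_e)_{e\in\cE}$ equals
\[
\sum_\omega a_\omega\prod_{e\in\cE}\phi^{(\nu_e(\omega))}(t_e)+O(p^{-K}),\qquad |a_\omega|\le C\wt(\omega),
\]
uniformly in $t$. The sum is over the diagrams of order at most $J$.
\end{proposition}

\begin{proof}
Let $\psi(\theta)$ be the characteristic function, and let $c_0>0$ be a small constant. Apply Lemma \ref{lem:mgf} to $\sum_e\theta_eT_e$. For $|\theta|\le c_0\sqrt n$ it gives
\[
\psi(\theta)=e^{-\tilde\sigma^2|\theta|^2/2+Q(\theta)},\qquad
Q(\theta)=\frac{\sigma_n^2|\theta|^2}2+\sum_{m\ge2}\frac{\mathrm i^m}{m!}\sum_{e_1,\dots,e_m}\kappa_{\{e_1,\dots,e_m\}}\theta_{e_1}\cdots\theta_{e_m}.
\]
By \eqref{cov}, $|Q(\theta)|\le C(p^{-\gamma}|\theta|^2+|\theta|^3/\sqrt n)$. Hence $|\psi(\theta)|\le e^{-|\theta|^2/8}$ in this range. For larger $|\theta|$ we use $|\psi(\theta)|\le e^{-w^2|\theta|^2/2}$, together with $w\sqrt n\ge L$ and $w\ge1/p$. It follows that $\int_{|\theta|>L}|\psi|\le p^Ce^{-L^2/C}=O(p^{-K})$.

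Now let $|\theta|\le L$. Truncate the series at $m=J$ and replace each cumulant by its Taylor polynomial from Lemma \ref{lem:parity}. The term $\sigma_n^2|\theta|^2/2$ cancels the constant terms of the variances. We obtain a polynomial $Q_J$ with $|Q-Q_J|\le p^{-\gamma(J-1)+o(1)}$ and $|Q_J|\le p^{-\gamma+o(1)}$. Thus
\[
e^{Q}=\sum_{l\le J}Q_J^l/l!+O\big(p^{-\gamma(J-1)+o(1)}\big).
\]
Multiplied out, the sum has the form $\sum_\omega a_\omega\prod_e(-\mathrm i\theta_e)^{\nu_e(\omega)}$ with $|a_\omega|\le C\wt(\omega)$. Its product with $e^{-\tilde\sigma^2|\theta|^2/2}$ has absolute integral $O(p^{-K})$ over $|\theta|>L$. Choose $J$ with $\gamma(J-1)>K$ and invert the Fourier transform.
\end{proof}

\begin{corollary}\label{cor:prod}
In the setting of Proposition \ref{pro:local}, let the bounded functions $g_e$ vanish outside $I=\{t:(\alpha-\frac32\gamma)\sqrt L\le|t|\le9\sqrt L\}$. Then
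\[
\Big|\E\prod_{e\in\cE}g_e(\tilde T_e)\Big|\le C\Big(\delta^{|\cE|}\sum_\omega\wt(\omega)+p^{-K}\Big)\prod_{e\in\cE}\int|g_e| .
\]
The sum is over those diagrams of order at most $J$ for which $\nu_e(\omega)$ is odd whenever $g_e$ is an odd function.
\end{corollary}

\begin{proof}
For bounded $\nu$ we have $|\phi^{(\nu)}|\le CL^{\nu/2}\phi\le\delta$ on $I$. If $g_e$ is odd and $\nu$ is even, then $\int g_e\phi^{(\nu)}=0$.
\end{proof}

\section{Summary and discussion}

The radial distribution enters the critical constants only through $\sigma$. By Lemma \ref{lem:sigma}, the Gaussian case is asymptotically the most favourable one, and protection against all elliptical tails costs exactly a factor $\sqrt3$. The spectral norm sees one more parameter of the class than the Frobenius norm, namely $b$, because strongly correlated coordinates repeat each other's errors.

By rank invariance, all results hold for the latent correlation matrix in transelliptical models, and the Gaussian results hold in nonparanormal models. The second estimator of \cite{J} thresholds $\sin(\frac\pi2\hat\tau_{ij})$ at level $\alpha\lambda$. It coincides with \eqref{est} for the constant $\frac2{\pi\lambda}\arcsin(\alpha\lambda)$, which tends to $2\alpha/\pi$ from above. Theorem \ref{thm:risk} and Proposition \ref{pro:end} allow the constant to vary with $n$. So Theorems \ref{thm:all} and \ref{thm:one} hold for that estimator with all critical constants multiplied by $\pi/2$.

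Two finer points remain open. We do not identify the subpolynomial factors in Theorem \ref{thm:risk}. For a given class they decide, together with the subpolynomial factors in $s$ and $b$, what happens exactly at $\alpha_F$ and $\alpha_S$. Also, for a given non-Gaussian radial distribution we prove Frobenius optimality exactly at $\alpha=\sqrt2\sigma$ only when $\log p=O(\sqrt n)$.

\section{Proofs of Sections 3 and 4}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
As in \cite{CZ}, each row receives a random activity and a random support. We make the rows conditionally independent, and we then replicate the coordinates.

\emph{The prior.} Let $b_0=\lceil c/2\rceil$. Put $k=\lceil s/b_0\rceil$ if $q>0$ and $k=1$ if $q=0$. Then $b_0\asymp b$ and $b_0k\asymp s$. Let $h=2\lfloor p/(4b_0k)\rfloor\asymp p/s$, let $M=kh/2$, and let $\theta=\eps\lambda$ for a small constant $\eps$. Since $k\le C\lambda^{-q}$, we have $k\theta^2\to0$.

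Divide $\{1,\dots,kh\}$ into $k$ groups of size $h$. Draw $(S_1,\dots,S_M)$ uniformly among the lists of sets such that each $S_i$ has exactly one element in every group and no element lies in more than $k$ sets. Let $a_1,\dots,a_M$ be independent fair bits. With independent standard normal $W_j$ and $W_i'$, put
\[
Y_i=a_i\theta\sum_{j\in S_i}W_j+(1-a_ik\theta^2)^{1/2}\,W_i' .
\]
An observation consists of $b_0$ copies of each $W_j$ and of each $Y_i$. These are at most $3p/4$ coordinates, and we fill up with independent ones.

The correlation of $Y_i$ and $Y_{i'}$ is at most $\theta^2|S_i\cap S_{i'}|$, and $\sum_{i'\ne i}|S_i\cap S_{i'}|\le k(k-1)$. With $0^0=0$, every row therefore satisfies
\[
\sum_{j\ne i}|\rho_{ij}|^q\le b_0-1+b_0\big(k\theta^q+k(k-1)\theta^{2q}\big).
\]
For $q=0$ this equals $2b_0-1\le c$. For $q>0$ it is at most $c/2+C\eps^qc\le c$. So $\rho\in\G$.

Given the other sets, the $k$ elements of $S_i$ are independent. Each is uniform on at least $h/2$ points, because fewer than $M/k=h/2$ points of a group are used $k$ times. Given the parameters of all other rows, the $n$ copies of $(W,Y_i)$ are sufficient for $(a_i,S_i)$.

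\emph{Frobenius norm.} Fix $i$ and a group. Condition on $a_i=1$ and on all other parameters except the element of $S_i$ in this group. The candidates have pairwise Kullback--Leibler divergence $n\theta^2/(1-k\theta^2)\le2\eps^2L$, while $\log(h/2)\ge\eta L/2$. By Fano's inequality, every guess is wrong with probability at least $\frac12$ if $\eps$ is small. Consider the submatrix whose rows are the copies of $Y_i$ and whose columns are the copies of the group. On it, two candidates have squared distance $2b_0^2\theta^2$. So it contributes at least $b_0^2\theta^2/8$ to the Bayes risk. There are $Mk$ disjoint submatrices of this kind, and $Mkb_0^2\theta^2\asymp ps\lambda^2$.

\emph{Spectral norm.} Condition on the parameters of all rows but the $i$-th, and test $a_i=0$ against $a_i=1$. Under the standard normal law, the likelihood ratios of $\mathcal N(0,\Id+\Delta)$ and $\mathcal N(0,\Id+\Delta')$ have inner product $\det(\Id-\Delta\Delta')^{-1/2}$ when $\|\Delta\|_2,\|\Delta'\|_2<1$. With independent copies $S,S'$ of $S_i$, this gives
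\[
1+\chi^2=\E\big(1-\theta^2|S\cap S'|\big)^{-n}\le\big(1+2p^{2\eps^2}/h\big)^k .
\]
By $(B_3)$, $k/h\asymp s^2/(bp)\le p^{-\eta}$. So $\chi^2\to0$ for small $\eps$, and every test errs with probability at least $\frac14$. Let $x$ be the indicator vector of the $b_0kh$ copies of the $W_j$. At each of the $b_0$ copies of $Y_i$, the vector $\rho x$ has the entry $a_ib_0k\theta$. Hence the Bayes risk is at least
\[
\frac{\E|(\tilde\rho-\rho)x|^2}{|x|^2}\ge\frac{b_0M}{b_0kh}\cdot\frac14\Big(\frac{b_0k\theta}2\Big)^2\asymp s^2\lambda^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{upF} and \eqref{up1}]
Let $\Xi=\lambda^{-1}\max_{ij}|\hat\tau_{ij}-\tau_{ij}|$ and $\Omega=\{\Xi\le6\}$. We always have $|\hat\rho_{ij}-\rho_{ij}|\le\frac\pi2(\Xi+\alpha)\lambda$, and \eqref{hoeff} gives $\P(\Xi>u)\le p^{2-u^2/6}$. Therefore $\E\|\hat\rho-\rho\|_1^2\ind_{\Omega^c}\le C\lambda^2$, and $\Omega^c$ can be ignored for all three norms.

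Put $F_{ij}=\hat\rho_{ij}/\lambda$ for weak pairs and $F_{ij}=0$ otherwise. On $\Omega$ we have $|F_{ij}|\le11$ and $|\hat\rho_{ij}-\rho_{ij}-\lambda F_{ij}|\le C\min(|\rho_{ij}|,\lambda)$. Let $N_i$ be the number of retained weak pairs that contain $i$. By \eqref{rows},
\begin{gather}
\|\hat\rho-\rho-\lambda F\|_1\le Cs\lambda\quad\text{on }\Omega,\label{reduce}\\
p^{-1}\E\|\hat\rho-\rho\|_F^2\le C\lambda^2\big(s+\max_i\E N_i\big).\label{reduceF}
\end{gather}
Proposition \ref{pro:tail}(ii) gives $\E N_i\le p\delta$. By \eqref{delta}, this proves \eqref{upF} if $\gamma$ is small.

Fix a large $k$. Every index lies in at most $\Delta=s\gamma^{-q}$ pairs that are not weak. Suppose that $N_i\ge2k(\Delta+1)$. Choosing one index after another, we find at least $(N_i/2)^k$ tuples $(j_1,\dots,j_k)$ of distinct indices such that all $ij_l$ are retained and all pairs among $i,j_1,\dots,j_k$ are weak. By Proposition \ref{pro:tail}(ii), the expected number of such tuples is at most $(p\delta)^k$. Hence
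\[
\E N_i^k\ind\big(N_i\ge2k(\Delta+1)\big)\le(2p\delta)^k,\qquad
\E\max_iN_i^2\le4k^2(\Delta+1)^2+4p^{2/k}(p\delta)^2 .
\]
On $\Omega$ we have $\|F\|_1\le11\max_iN_i$. So \eqref{up1} follows from \eqref{reduce}.
\end{proof}

\begin{proof}[Proof of \eqref{up2}]
Take $\gamma$ small and an integer $k$ large, both depending on $\eps$. If $d\le b$ or $n<p^{3\gamma}$, then $d^2\le bd+p^{3\gamma}d^2/n$, and \eqref{up2} follows from \eqref{up1} with $\eps/2$. So assume $d>b$ and $n\ge p^{3\gamma}$. In particular $\alpha<2$. By \eqref{reduce}, it suffices to bound $\E\|F\|_2^2\ind_\Omega$. We use Corollary \ref{cor:prod} with $v=2k+1$ and $K=2k+2$.

\emph{Step 1: smoothing.} Let
\[
f(t)=\lambda^{-1}\sin\Big(\frac{\pi t}{2\sqrt n}\Big)\ind\big(\alpha\sqrt L<|t|\le7\sqrt L\big).
\]
This function is odd and bounded by $11$, and its total variation is at most $44$. On $\Omega$ we have $F_e=f(T_e+\sqrt n\tau_e)$ for weak $e$. For such $e$ put
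\[
u_e=wL+\sqrt n|\tau_e|\le\tfrac32\gamma\sqrt L,\qquad h_e(t)=\sup_{|u|\le u_e}|f(t+u)-f(t)| .
\]
The functions $f$ and $h_e$ vanish outside $I$. Moreover $h_e\le22$ and $\int h_e\le Cu_e$. Define symmetric matrices, supported on the weak pairs, by $\tilde F_e=f(\tilde T_e)$ and $R_e=h_e(\tilde T_e)$. On $\Omega\cap\{\max_e|G_e|\le L\}$ we have $|F_e-\tilde F_e|\le R_e$, and so $\|F\|_2\le\|\tilde F\|_2+\|R\|_2$. The event $\{\max_e|G_e|\le L\}$ is independent of the sample and has probability at least $\frac12$. Thus
\begin{equation}\label{split}
\E\|F\|_2^2\ind_\Omega\le4\E\|\tilde F\|_2^2+4\E\|R\|_2^2 .
\end{equation}

\emph{Step 2: removing strong correlations.} Call $i$ and $j$ \emph{neighbours} if $i\neq j$ and $|\rho_{ij}|>p^{-\gamma}$. An index has at most $bp^\gamma$ neighbours. The members of a weak pair are not neighbours, because $n\ge p^{3\gamma}$. Select each index independently with probability $\varpi=1/(2bp^\gamma)$, independently of everything else. Let $S$ consist of the selected indices that have no selected neighbour. Then $\P(V\subset S)\le\varpi^{|V|}$, and this probability is zero if $V$ contains two neighbours. For a weak pair,
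\[
\varpi^2\ge\P(i,j\in S)\ge\varpi^2(1-\varpi)^{1/\varpi}\ge\varpi^2/4 .
\]
For a symmetric matrix $A$ supported on the weak pairs, put
\[
A^S_{ij}=\frac{\varpi^2}{\P(i,j\in S)}\,A_{ij}\ind(i,j\in S).
\]
The weights lie in $[1,4]$, and $A=\varpi^{-2}\E_SA^S$. Let $x$ be a unit vector and $x_S$ its restriction to $S$. Since $|x_S|\le1$ and $\E_S|x_S|^2\le\varpi$, H\"older's inequality gives
\[
|x^TAx|\le\varpi^{-2}\,\E_S\|A^S\|_2|x_S|^2\le\varpi^{-1-1/(2k)}\big(\E_S\|A^S\|_2^{2k}\big)^{1/(2k)}.
\]
With $N=\varpi p\ge1$, we obtain
\begin{equation}\label{restrict}
\|A\|_2^{2k}\le p\,\varpi^{-2k}\,N^{-1}\E_S\|A^S\|_2^{2k}.
\end{equation}

\emph{Step 3: the remainder.} We have $\|R^S\|_2^{2k}\le\sum_i(\sum_jR^S_{ij})^{2k}$. Expand the power and apply Corollary \ref{cor:prod} to powers of the $h_e$, using only $\wt(\omega)\le1$. This gives
\[
\E\|R^S\|_2^{2k}\le CN\Big(1+\varpi\delta\max_i\sum_{j:\,ij\text{ weak}}u_{ij}\Big)^{2k}.
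\]
By \eqref{rows}, the inner sum is at most $pwL+Cs\sqrt L$. By \eqref{delta}, $p^{1/(2k)}\delta\sqrt L\le1$ if $k$ is large. So \eqref{restrict} yields
\begin{equation}\label{boundR}
\big(\E\|R\|_2^2\big)^{1/2}\le Cs+Cp^{1/(2k)}L^2\big(\varpi^{-1}+p\delta/\sqrt n\big).
\end{equation}

\emph{Step 4: the trace.} Put $D=\max(1,N\delta)$, so that $1\le D\le N$ and $\delta\le D/N$. We claim that
\begin{equation}\label{trace}
\E\tr(\tilde F^S)^{2k}\le CL^kND^k\max(1,D/n)^k .
\end{equation}
Expand the trace as a sum over closed walks of length $2k$ along weak pairs. Only walks whose vertex set $V$ contains no two neighbours contribute. Let $\cE$ be the set of pairs used by such a walk, and let $\cE_1$ be the set of those used exactly once. Then
\begin{equation}\label{edges}
|\cE|\le k+|\cE_1|/2 .
\end{equation}
By Corollary \ref{cor:prod}, the walk contributes in modulus at most
\[
CL^k\Big(\varpi^{|V|}\delta^{|\cE|}\sum_\omega\wt(\omega)+p^{-K}\Big),
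\]
where $\nu_e(\omega)$ is odd for all $e\in\cE_1$. The terms $p^{-K}$ add up to at most $1$. If vertices are numbered in order of first appearance, there are boundedly many shapes of a walk together with a diagram. We fix one shape and sum over the labellings of its vertices by indices.

Let $\Gamma$ be the graph on $V$ whose edges are the pairs occurring in $M_1,\dots,M_l$. Let $v'$ be its number of components, isolated vertices included. Choose a rooted spanning forest of $\Gamma$, keep one factor $|\rho_e|$ for each of its edges, and bound the other such factors by $1$. Now sum over the labels, starting at the leaves. Each root gives $\varpi p=N$. By \eqref{rows}, each other vertex gives at most $\varpi c/(1-q)\le C$. So the shape contributes at most $CL^k$ times
\begin{equation}\label{shape}
N^{v'}\delta^{|\cE|}\prod_hn^{1-|B_h|/2}.
\end{equation}

Contract each component of $\Gamma$ to a point. Then $(V,\cE)$ becomes a connected multigraph, possibly with loops, with $v'$ vertices and $|\cE|$ edges. Its cycle space over $\mathbb F_2$ has dimension $g=|\cE|-v'+1\ge0$. The set $\partial B_h=\partial M_h$ has an even number of points in each component of $\Gamma$. Hence $B_h$, reduced modulo $2$, lies in this cycle space. So we can choose at most $g$ of the $B_h$ whose reductions span all the reductions. For $e\in\cE_1$ the number $\nu_e(\omega)$ is odd, so $e$ occurs in some reduction, and therefore in one of the chosen $B_h$. Since all $|B_h|\ge2$, it follows that
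\[
\sum_h\Big(\frac{|B_h|}2-1\Big)\ge y:=\max\Big(\frac{|\cE_1|}2-g,\,0\Big),\qquad 0\le y\le k .
\]
By \eqref{edges}, $|\cE|-g\le k+y$. Thus \eqref{shape} is at most
\[
N^{1-g}D^{|\cE|}n^{-y}\le ND^{|\cE|-g}n^{-y}\le ND^k(D/n)^y,
\]
which proves \eqref{trace}.

\emph{Step 5: conclusion.} By \eqref{restrict} and \eqref{trace},
\begin{align*}
\big(\E\|\tilde F\|_2^2\big)^{1/2}&\le Cp^{1/(2k)}\sqrt L\,\varpi^{-1}\big(\sqrt D+D/\sqrt n\big)\\
&\le Cp^{1/(2k)}\sqrt L\,\big(\varpi^{-1}+\sqrt{p\delta/\varpi}+p\delta/\sqrt n\big).
\end{align*}
Here $p\delta\le p^{10\gamma}d$ and $\varpi^{-1}=2bp^\gamma\le2p^\gamma\sqrt{bd}$. Together with \eqref{split} and \eqref{boundR}, this gives \eqref{up2} for small $\gamma$ and large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:risk}(ii)]
It suffices to produce each term separately.

\emph{The terms in $s$.} Let $\rho$ be block diagonal, with as many blocks of size $\lceil s\rceil+1$ as possible and with off-diagonal entries $\gamma\lambda$ inside these blocks. For small $\gamma$ we have $\rho\in\G$. For a pair inside a block, Proposition \ref{pro:tail}(ii) and the Cauchy--Schwarz inequality give $\E|\hat\rho_{ij}|\le C\lambda\sqrt\delta=o(\lambda)$. So these entries of $\rho-\E\hat\rho$ are at least $\gamma\lambda/2$. Jensen's inequality gives $R_F(Z)\ge s\lambda^2/C$ and $R_1(Z)\ge R_2(Z)\ge s^2\lambda^2/C$.

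\emph{The terms $d$, $d^2$ and $d^2/n$.} Let $\rho=\Id$. By Proposition \ref{pro:tail}(i), $\E N_i=dp^{o(1)}$. A retained entry of $\hat\rho$ has modulus at least $\alpha\lambda$, which gives the bounds for $R_F$ and $R_1$. It also has the sign of $\hat\tau_{ij}$. Since $\hat\tau$ is positive semidefinite with trace $p$,
\[
p\,\|\hat\rho-\Id\|_2\ge\tr\big((\hat\rho-\Id)\hat\tau\big)\ge\alpha^2\lambda^2\sum_iN_i .
\]
Hence $R_2(Z)\ge\lambda^4d^2p^{o(1)}\ge\lambda^2p^{o(1)}d^2/n$.

\emph{The term $bd$.} Let $p'=\lfloor p/b\rfloor$. Let an observation consist of $b$ copies of each of $Z_1,\dots,Z_{p'}$, filled up with further coordinates of $Z$. Then $\rho\in\G$. Let $N_i'$ count the $j\le p'$, $j\ne i$, for which the pair formed by $Z_i$ and $Z_j$ is retained. The rows of $\hat\rho-\rho$ that belong to the copies of $Z_i$ agree outside their own block. Therefore
\begin{equation}\label{blocks}
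\|\hat\rho-\rho\|_2^2\ge b^2\alpha^2\lambda^2\max_iN_i' .
\end{equation}
Finally, $\E N_1'=p^{o(1)}d/b$ by Proposition \ref{pro:tail}(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:end}]
(i) In each row, at most $sL^q$ weak pairs have $|\rho_{ij}|>\lambda/L$. Each of them is retained with probability at most $\delta\le L^{-q}$. Proposition \ref{pro:noloss} covers the other weak pairs. So $\E N_i\le s+Cp^{1-\alpha^2/(2\bar\sigma^2)}$, and \eqref{reduceF} applies.

(ii) We use the distribution behind \eqref{blocks}, where now $p'=p^{1-o(1)}$. It suffices to show that $\P(\max_iN_i'\ge k)\to1$ for every fixed $k$. Let $Z_{li}$, $l\le n$, $i\le p'$, be the sample of the distinct coordinates, and let $\xi_{li}=\sign Z_{li}$. Put
\[
T^0_{ij}=\frac2{\sqrt n}\sum_{l=1}^n\xi_{li}\xi_{lj}H(|Z_{li}|,|Z_{lj}|).
\]
The difference $T_{ij}-T^0_{ij}$ has the form considered in Lemma \ref{lem:mgf}, with $A=3$ and variance $O(1/n)$. By \eqref{mgf} with arbitrarily large $|u|$ and a union bound, there are $\eps_n\to0$ such that $\max_{ij}|T_{ij}-T^0_{ij}|\le\eps_n\sqrt L$ with probability tending to one. By Hoeffding's inequality, also with probability tending to one, all conditional variances of the $T^0_{ij}$ given the moduli lie within $8\lambda$ of $\sigma^2$.

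Condition on such moduli. As $\log\cosh x=x^2/2+O(x^4)$, relation \eqref{mgf} holds conditionally for $T^0_{ij}$. As in Proposition \ref{pro:tail}(i), the events $A_{ij}=\{|T^0_{ij}|>(\alpha+\eps_n)\sqrt L\}$ then have probability $p^{-1+o(1)}$, uniformly. If $ij$ runs over the edges of a forest, the vectors $(\xi_{li}\xi_{lj})_{l\le n}$ are independent, and so are the $A_{ij}$.

Let $Y$ count the stars with $k$ edges such that $A_{ij}$ occurs for each edge. Then $\E Y=p^{1+o(1)}$. Vertex-disjoint stars are independent. Two stars that meet form a connected graph, say on $v$ vertices. A spanning tree shows that both occur with probability at most $p^{-(v-1)+o(1)}$, and there are $O(p^v)$ such pairs of stars. Hence $\Var Y\le p^{1+o(1)}$, and $\P(Y>0)\to1$ by Chebyshev's inequality. If $Y>0$ and $\max_{ij}|T_{ij}-T^0_{ij}|\le\eps_n\sqrt L$, then $\max_iN_i'\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
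The ratio $d/s$ is polynomially small in $p$ if $\alpha>\alpha_F$ and polynomially large if $\alpha<\alpha_F$. The same holds for $bd/s^2$ and $\alpha_S$. Since $s/b\le\lambda^{-q}\le\sqrt n$, we also have $d^2/(ns^2)\le(bd/s^2)^2$. Apply Theorem \ref{thm:risk} with small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Lemma \ref{lem:sigma}, $\alpha^*$ is the supremum of $\sqrt2\sigma$ over the model. If $\alpha>\alpha^*$, then $d$ is uniformly bounded by a negative power of $p$. Since $b\le Cs^2$, Theorem \ref{thm:risk}(i) gives both rates. If $\alpha=\alpha^*$, Proposition \ref{pro:end}(i) gives the Frobenius rate.

For the converse take $c=\lambda^q$, so that $s=1$ and $b\le2$, and choose $Z$ in the model with $\sqrt2\sigma\to\alpha^*$. If $\alpha<\alpha^*$, both rates fail by Theorem \ref{thm:one}. If $\alpha=\alpha^*$, the spectral rate fails by Proposition \ref{pro:end}(ii).
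\end{proof}

\end{document}
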